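\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[On the characterisation of Grassmann graphs]{On the characterisation of Grassmann graphs\\ by their intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Grassmann graph $J_3(2D+2,D)$ is determined by its intersection numbers for all $D \geqslant 3$, and that so is $J_2(2D+2,D)$ for all $D \geqslant 10$.
These families were left open by Metsch in 1995.
It follows that, with at most seven exceptions, every Grassmann graph $J_q(n,D)$ with $D \geqslant 3$ and $n \geqslant 2D+2$ is determined by its intersection numbers.
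\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a prime power and let $n \geqslant 2D$.
The \textbf{Grassmann graph} $J_q(n,D)$ has as vertices the $D$-dimensional subspaces of $\mathbb F_q^n$, two of them being adjacent when they meet in dimension $D-1$.
It is distance-regular of diameter $D$, and a long-standing problem asks when it is the only distance-regular graph with its intersection numbers (see \cite[Section 9.3]{BCN} and \cite{DKT}).

For $D \geqslant 3$, Metsch~\cite{Metsch} proved uniqueness outside the following cases: $n \in \{2D,2D+1\}$; $n = 2D+2$ with $q \in \{2,3\}$; and $n = 2D+3$ with $q=2$.
Van Dam and Koolen~\cite{DK} showed that uniqueness fails for $n=2D+1$.
Gavrilyuk and Koolen~\cite{GK} proved it for $n=2D$ when $D$ is large enough, and Koolen, Lv, and Gavrilyuk~\cite{KLG} recently proved it for $J_2(2D+3,D)$.
To our knowledge, the two families with $n=2D+2$ have remained open.
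(We recall that Gavrilyuk and Koolen announced partial results on the binary family, but we know of no published proof.)

Here we settle the ternary family completely, and the binary family for $D \geqslant 10$.
We do not settle the seven graphs $J_2(2D+2,D)$ with $3 \leqslant D \leqslant 9$.

Our approach comes from the work of Greaves and Soicher~\cite{GS} on cliques in strongly regular graphs.
They factorise Soicher's clique adjacency polynomial~\cite{Soi} at well-chosen points, and then exploit the fact that the number of neighbours of a vertex in a clique is an integer.
For the intersection numbers of a Grassmann graph, a reduced form of this polynomial also factorises (see Section~\ref{sec:cap}).
The factorisation shows that a clique of the wrong size forces many vertices to have at least $q+2$ neighbours in it.
In the binary case we show that there are too few such vertices.

Section~\ref{sec:main} contains the statements of our theorems, and Section~\ref{sec:par} collects the known results on which we rely.
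The proofs occupy Section~\ref{sec:cap}.
In Section~\ref{sec:sharp} we discuss what remains, and an appendix verifies one parameter inequality.

\section{Definitions and main results}
\label{sec:main}

Let $\Gamma$ be a finite connected graph with distance function $\partial$.
We write $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$, and we put $\Gamma(x) := \Gamma_1(x)$.
The subgraph induced on $\Gamma(x)$ is the \textbf{local graph} at $x$.
We call $\Gamma$ \textbf{distance-regular} if there are constants $c_i$, $a_i$, $b_i$ such that, whenever $\partial(x,y)=i$, the vertex $y$ has $c_i$, $a_i$, and $b_i$ neighbours in $\Gamma_{i-1}(x)$, $\Gamma_i(x)$, and $\Gamma_{i+1}(x)$ respectively.
These constants are the \textbf{intersection numbers} of $\Gamma$.
As usual, $v$ is the number of vertices, $k := b_0$, $\lambda := a_1$, and $\mu := c_2$.

A \textbf{pseudo-$J_q(n,D)$} is a distance-regular graph with the same intersection numbers as $J_q(n,D)$.

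\begin{theorem}\label{thm:general}
Let $D \geqslant 3$ and $n \geqslant 2D+2$, and suppose that $(q,n) \neq (2,2D+2)$.
Then every pseudo-$J_q(n,D)$ is isomorphic to $J_q(n,D)$.
\end{theorem}
\begin{proof}
Combine Theorem~\ref{thm:lines} with Corollary~\ref{cor:general} below.
\end{proof}

\begin{remark}
The new case of Theorem~\ref{thm:general} is $q=3$, $n=2D+2$.
The other cases are the results of \cite{Metsch} and \cite{KLG}, which our proof recovers without using them.
\end{remark}

\begin{theorem}\label{thm:binary}
Let $D \geqslant 10$.
Then every pseudo-$J_2(2D+2,D)$ is isomorphic to $J_2(2D+2,D)$.
\end{theorem}
\begin{proof}
Combine Theorem~\ref{thm:lines} with Corollary~\ref{cor:binary} below.
\end{proof}

\section{Parameters of Grassmann graphs}
\label{sec:par}

From here until the end of Section~\ref{sec:cap}, the graph $\Gamma$ is a pseudo-$J_q(n,D)$ with $D \geqslant 3$ and $n \geqslant 2D+2$.
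We put
\[
	[i] := \frac{q^i-1}{q-1}, \qquad m := [D], \qquad \beta := q[n-D].
\]
Observe that $\beta \geqslant q^3 m \geqslant 8m$.

The eigenvalues of a distance-regular graph and their multiplicities depend only on its intersection numbers.
The first proposition can therefore be read off from the Grassmann graph (see \cite[Theorem 9.3.3]{BCN}).

\begin{proposition}\label{pro:par}
We have $b_i = (m-[i])(\beta-q[i])$ and $c_i = [i]^2$.
In particular,
\[
	k = m\beta, \quad b_1 = (m-1)(\beta-q), \quad \lambda = \beta+qm-q-1, \quad \mu = (q+1)^2.
\]
The second largest eigenvalue of $\Gamma$ is $\theta_1 = b_1/q-1$.
The smallest eigenvalue is $-m$, with multiplicity $\kappa v$, where $\kappa := 1-m/(\beta+1)$.
\end{proposition}

The next two propositions are special cases of theorems of Terwilliger.

\begin{proposition}\label{pro:local}
Every local graph of $\Gamma$ has smallest eigenvalue at least $-q-1$.
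\end{proposition}
\begin{proof}
In a distance-regular graph of diameter at least $3$, the eigenvalues of a local graph are at least $-1-b_1/(\theta_1+1)$; see \cite[Theorem 4.4.3]{BCN}.
\end{proof}

\begin{proposition}\label{pro:balanced}
Let $x$, $y$, and $z$ be vertices with $\partial(y,z)=2$.
Then
\[
	\sum_{w \in \Gamma(y) \cap \Gamma_2(z)} q^{-\partial(w,x)} - \sum_{w \in \Gamma_2(y) \cap \Gamma(z)} q^{-\partial(w,x)}
	= \frac{a_2}{q+1} \left( q^{-\partial(y,x)} - q^{-\partial(z,x)} \right).
\]
\end{proposition}
\begin{proof}
The graph $\Gamma$ has classical parameters $(D,q,q,\beta)$.
Hence it is $Q$-polynomial with respect to $\theta_1$, and its dual eigenvalue $\theta_i^*$ is a non-constant affine function of $q^{-i}$ (see \cite[Section 8.4]{BCN}).
Let $\hat w$ be the projection onto the $\theta_1$-eigenspace of the unit vector at $w$.
Then $\langle \hat w, \hat x \rangle = \theta^*_{\partial(w,x)}/v$.
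The balanced set condition for $Q$-polynomial graphs~\cite{Ter} gives
\[
	\sum_{w \in \Gamma(y) \cap \Gamma_2(z)} \hat w - \sum_{w \in \Gamma_2(y) \cap \Gamma(z)} \hat w
	= a_2 \, \frac{\theta_1^*-\theta_2^*}{\theta_0^*-\theta_2^*} \, (\hat y - \hat z).
\]
Take the inner product with $\hat x$.
The coefficients on each side sum to zero, so we may replace $\theta_i^*$ by $q^{-i}$ throughout.
\end{proof}

For a clique $K$ and a vertex $z \notin K$, let $\nu_K(z)$ denote the number of neighbours of $z$ in $K$.
Cliques that cannot be enlarged are called \textbf{maximal}.

\begin{proposition}\label{pro:max}
\begin{enumerate}[(i)]
	\item If $K$ is a maximal clique and $z \notin K$, then $\nu_K(z) \leqslant \mu$.
	Hence two distinct maximal cliques share at most $\mu$ vertices.
	\item If $K_1,\dots,K_t$ are distinct maximal cliques containing a common edge, then $\sum_i |K_i| \leqslant \lambda+2+\binom{t}{2}\mu$.
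\end{enumerate}
\end{proposition}
\begin{proof}
Some $x \in K$ is not adjacent to $z$, and the neighbours of $z$ in $K$ are common neighbours of $x$ and $z$.
This gives (i).
Part (ii) follows by inclusion--exclusion, as the union of the $K_i$ has at most $\lambda+2$ vertices.
\end{proof}

Like Metsch, we recognise the Grassmann graphs by a theorem of Ray-Chaudhuri and Sprague~\cite{RS}, which we quote in the form of \cite[Theorem 9.3.9]{BCN}.

\begin{theorem}\label{thm:RS}
Let $q \geqslant 2$, and suppose that a finite partial linear space with connected collinearity graph has the following properties.
\begin{enumerate}[(i)]
	\item Each line has at least $q^2+q+1$ points.
	\item Each point is on more than $q+1$ lines.
	\item If a point $x$ is at distance $1$ from a line $L$, then exactly $q+1$ lines on $x$ meet $L$.
	\item If two points $x$ and $y$ are at distance $2$, then exactly $q+1$ lines on $x$ are at distance $1$ from $y$.
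\end{enumerate}
Then the collinearity graph is a Grassmann graph over $\mathbb F_q$.
\end{theorem}

\section{The clique adjacency polynomial}
\label{sec:cap}

Following \cite{Soi} and \cite{GS}, the \textbf{clique adjacency polynomial} of $\Gamma$ is
\[
	C_\Gamma(x,y) := x(x+1)(v-y) - 2xy(k-y+1) + y(y-1)(\lambda-y+2).
\]
If $K$ is a clique of size $c$, then double counting gives
\[
	\sum_{z \notin K} \nu_K(z) = c(k-c+1), \qquad
	\sum_{z \notin K} \nu_K(z)(\nu_K(z)-1) = c(c-1)(\lambda-c+2).
\]
Thus $C_\Gamma(x,c) = \sum_{z \notin K} (\nu_K(z)-x)(\nu_K(z)-x-1)$.
In a graph of large diameter, this sum is dominated by the vertices with no neighbour in $K$.
We remove their influence by passing to the \textbf{reduced polynomial}
\[
	R_\Gamma(x,y) := C_\Gamma(x,y) - x(x+1)(v-y).
\]

\begin{lemma}\label{lem:CAP}
Let $K$ be a clique of size $c$.
Then
\[
	\sum_{z \notin K} \nu_K(z)\left(\nu_K(z)-q-1\right) = R_\Gamma(q/2,c) = c(c-1-qm)(\beta+1-c).
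\]
\end{lemma}
\begin{proof}
The first equality follows from the two counts above.
With $t := c-1$, we have $R_\Gamma(q/2,c) = c\left(-t^2+(\lambda+q+1)t-qk\right)$.
Now use $\lambda+q+1 = \beta+qm$ and $qk = qm\beta$.
\end{proof}

The zeros $qm+1$ and $\beta+1$ are the sizes of the maximal cliques of $J_q(n,D)$, and the larger one is the Delsarte bound.

In the manner of Bose and Laskar~\cite{BL} and of Metsch, we define a \textbf{line} to be a maximal clique with more than $(\lambda+\mu)/2+1$ vertices.
By Proposition~\ref{pro:max}(ii), no edge lies in two lines.
The next theorem reduces our task to finding enough lines.

\begin{theorem}\label{thm:lines}
If every edge of $\Gamma$ lies in a line, then $\Gamma$ is isomorphic to $J_q(n,D)$.
\end{theorem}

The use of the vertex--line incidence matrix in the proof is borrowed from \cite{GKMP} and \cite{KLMP}.
Those papers estimate its rank, whereas we apply it to a single vector.

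\begin{proof}
Let $A$ be the adjacency matrix of $\Gamma$, and let $E$ be the orthogonal projection onto the eigenspace for $-m$.
Since $E$ is a polynomial in $A$, we have $E_{xy} = \kappa \omega_{\partial(x,y)}$ for some numbers $\omega_i$ with $\omega_0=1$.
The equation $AE=-mE$ gives $k\omega_1=-m$ and $1+\lambda \omega_1+b_1\omega_2 = -m\omega_1$.
Hence
\[
	\omega_1 = -\frac{1}{\beta}, \qquad \omega_2 = \frac{q+1}{\beta(\beta-q)}.
\]
For a line $K$ with characteristic vector $\one_K$, put $\delta_K := \beta+1-|K|$.
Then
\begin{equation}\label{eqn:norm}
	\|E\one_K\|^2 = \one_K^\top E \one_K = \kappa |K| \delta_K/\beta,
\end{equation}
and in particular $\delta_K \geqslant 0$.

We claim that $\delta_K=0$ for every line.
Suppose not, and choose $K$ with $\delta := \delta_K > 0$ as large as possible.
Let $\tau_x$ be the number of lines on the vertex $x$.
These lines partition $\Gamma(x)$, so $\sum_{L \ni x} (\beta-\delta_L) = m\beta$.
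Each summand equals $|L|-1 > \beta/2$.
Therefore
\[
	\tau_x < 2m \quad \text{and} \quad \tau_x - m = \frac{1}{\beta}\sum_{L \ni x} \delta_L \leqslant \frac{2m\delta}{\beta}.
\]
The vertex--line incidence matrix $N$ satisfies $NN^\top = A + \operatorname{diag}(\tau_x)$.
The vector $\varphi := E\one_K$ is nonzero, and it satisfies $A\varphi=-m\varphi$ and $\one_K^\top\varphi = \|\varphi\|^2$.
Hence
\[
	\|\varphi\|^4 \leqslant \|N^\top \varphi\|^2 = \sum_x (\tau_x-m)\varphi_x^2 \leqslant \frac{2m\delta}{\beta}\|\varphi\|^2.
\]
By Equation~\eqref{eqn:norm}, this says that $\kappa|K| \leqslant 2m$.
But $\beta \geqslant 8m$ gives $\kappa > 7/8$ and $|K| > 4m$, a contradiction.

Thus every line has $\beta+1 \geqslant q^2+q+1$ vertices, and every vertex is on $m > q+1$ lines.
Moreover, $E\one_K=0$ for each line $K$.
If $z \notin K$ has $\nu \geqslant 1$ neighbours in $K$, then the entry of $E\one_K$ at $z$ gives $\nu \omega_1 + (\beta+1-\nu)\omega_2=0$, so $\nu=q+1$.
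These neighbours lie on distinct lines through $z$, which is property (iii) of Theorem~\ref{thm:RS}.
If $\partial(x,y)=2$, then each line on $x$ contains $0$ or $q+1$ of the $(q+1)^2$ common neighbours of $x$ and $y$, which gives property (iv).
So $\Gamma$ is a Grassmann graph over $\mathbb F_q$, and its diameter and valency identify it as $J_q(n,D)$.
\end{proof}

For an edge $pp'$, let $G(pp')$ be the subgraph induced on the $\lambda$ common neighbours of $p$ and $p'$.
When the edge is clear from the context, $d(y)$ denotes the degree of $y$ in $G(pp')$.
Two non-adjacent vertices of $G(pp')$ have at most $\mu-2$ common neighbours in $G(pp')$.
Put
\[
	\rho := \lambda-\mu+1-b_1(\mu-1)/\lambda.
\]

\begin{lemma}\label{lem:edge}
For every edge $pp'$, the graph $G(pp')$ contains either a clique with at least $\rho+1$ vertices, or a vertex $y$ with $\rho \leqslant d(y) \leqslant (\lambda+\mu)/2-2$.
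\end{lemma}
\begin{proof}
Write $G := G(pp')$.
A vertex $y$ of $G$ has $\lambda-1-d(y)$ neighbours in $\Gamma(p) \cap \Gamma_2(p')$.
Each of the $b_1$ vertices of this set has at most $\mu-1$ neighbours in $G$.
Hence
\begin{equation}\label{eqn:sum}
	\sum_{y \in G} d(y) \geqslant \lambda(\lambda-1)-b_1(\mu-1) = \lambda\rho+\lambda(\mu-2).
\end{equation}
The degrees of two non-adjacent vertices of $G$ sum to at most $\lambda+\mu-4$.
So the vertices of degree greater than $(\lambda+\mu)/2-2$ form a clique, which we extend to a maximal clique $H$ of $G$.
Each vertex of $G$ outside $H$ has at most $\mu-2$ neighbours in $H$, and so
\[
	\sum_{y \in G} d(y) \leqslant |H|(|H|-1) + \lambda(\mu-2) + \sum_{y \in G \setminus H} d(y).
\]
Comparing this with~\eqref{eqn:sum}, we find that $|H|-1 \geqslant \rho$ or that $d(y) \geqslant \rho$ for some $y \notin H$.
\end{proof}

We now treat the hypotheses of our two main theorems in turn.

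\subsection{The case $(q,n) \neq (2,2D+2)$}

\begin{corollary}\label{cor:general}
If $(q,n) \neq (2,2D+2)$, then every edge of $\Gamma$ lies in a line.
\end{corollary}
\begin{proof}
We have $\lambda(\lambda-3\mu+6) > 2b_1(\mu-1)$ (see Appendix~\ref{sec:app}).
Equivalently, $\rho > (\lambda+\mu)/2-2$, so the second alternative of Lemma~\ref{lem:edge} cannot occur.
Every edge therefore lies in a clique with at least $\rho+3 > (\lambda+\mu)/2+1$ vertices.
\end{proof}

\subsection{The case $(q,n) = (2,2D+2)$}

Throughout this subsection, $q=2$, $n=2D+2$, and $D \geqslant 10$.
Thus $m \geqslant 1023$ and
\[
	\beta = 8m+6, \quad \lambda = 10m+3, \quad \mu=9, \quad b_1 < 8m^2, \quad a_2 = 30m-9 = 3\lambda-18.
\]
The lines are the maximal cliques with more than $5m+7$ vertices.
Here $\rho$ is only about $3.6m$, so Lemma~\ref{lem:edge} does not produce a line by itself.
We close the gap by excluding the maximal cliques of intermediate size.
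Forbidden intervals of clique sizes were obtained for strongly regular graphs in \cite{GKP}, and the idea of using triple intersection numbers for Grassmann graphs is due to Gavrilyuk and Koolen~\cite{GK}.

Let $B(x)$ be the set of vertices at distance at most $2$ from $x$.

\begin{lemma}\label{lem:triple}
Let $y$ and $y'$ be adjacent vertices, both at distance $2$ from $z$.
Then
\[
	|\Gamma(z) \cap B(y) \cap B(y')| = 2\,|\Gamma(y) \cap \Gamma(y') \cap B(z)| + \lambda - 9.
\]
\end{lemma}
\begin{proof}
Put $Q := |\Gamma(z) \cap B(y) \cap B(y')|$ and $P := |\Gamma(y) \cap \Gamma(y') \cap B(z)|$, and let $t$ be the number of common neighbours of $y$, $y'$, and $z$.
We apply Proposition~\ref{pro:balanced} with $x=y'$ and multiply by $8$, so that distances $0,1,2,3$ from $y'$ carry weights $8,4,2,1$.

The set $\Gamma(y) \cap \Gamma_2(z)$ has $a_2$ vertices.
It consists of $y'$, of $P-t$ neighbours of $y'$, and of vertices at distance $2$ from $y'$.
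Its weight is $2a_2+6+2(P-t)$.

Exactly $18-t$ neighbours of $z$ are adjacent to $y$ or $y'$, and all of them are counted by $Q$.
So the $a_2$ vertices of $\Gamma_2(y) \cap \Gamma(z)$ consist of $9-t$ neighbours of $y'$, of $Q-18+t$ vertices at distance $2$ from $y'$, and of vertices at distance $3$ from $y'$.
Their weight is $a_2+3(9-t)+Q-18+t$.

The two weights differ by $2a_2/3$.
Hence $Q = 2P+a_2/3-3 = 2P+\lambda-9$.
\end{proof}

Averaging this identity gives an inequality between degrees in $G(pp')$.

\begin{lemma}\label{lem:degrees}
Let $y$ and $z$ be distinct non-adjacent vertices of $G(pp')$ with $d(y)>7$.
Then
\[
	d(z)+2d(y) \geqslant \lambda+5-\frac{480m}{d(y)-7}.
\]
\end{lemma}
\begin{proof}
Let $Y$ be the set of neighbours of $y$ in $G(pp')$ that are not adjacent to $z$, so that $|Y| \geqslant d(y)-7$.
Let $U := \Gamma(y) \cap B(z)$, so that $|U| = a_2+\mu = 30m$.

Exactly $2(\lambda+1)-(d(z)+2) = 2\lambda-d(z)$ neighbours of $z$ are equal or adjacent to at least one of $p$ and $p'$.
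For each $y' \in Y$, they all lie in $B(y) \cap B(y')$.
By Lemma~\ref{lem:triple},
\begin{equation}\label{eqn:each}
	d(z) + 2\,|\Gamma(y') \cap U| \geqslant \lambda+9 \qquad \text{for all } y' \in Y.
\end{equation}

Next we count the pairs $(y',w) \in Y \times U$ of adjacent vertices.
At most $d(y)+2$ vertices $w \in U$ lie in $G(pp') \cup \{p,p'\}$.
Any other $w \in U$ is at distance $2$ from $p$ or from $p'$.
Its nine common neighbours with that vertex include $y$ and all of $\Gamma(w) \cap Y$, so $|\Gamma(w) \cap Y| \leqslant 8$.
Hence there are at most $(d(y)+2)|Y|+240m$ pairs, and some $y' \in Y$ satisfies
\[
	|\Gamma(y') \cap U| \leqslant d(y)+2+240m/|Y|.
\]
Substituting this into~\eqref{eqn:each} completes the proof.
\end{proof}

Call a vertex $y$ of $G(pp')$ \textbf{heavy} for $pp'$ if $d(y) \geqslant 160$, and \textbf{light} for $pp'$ otherwise.

\begin{lemma}\label{lem:heavy}
Let $pp'$ be an edge.
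\begin{enumerate}[(i)]
	\item At most $486$ vertices are light for $pp'$.
	\item If $y \in G(pp')$ has $d(y) \geqslant 3.5m$, then the heavy vertices other than $y$ that are not adjacent to $y$ form a clique.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T$ be the set of light vertices, and let $A_p$ be the adjacency matrix of the local graph at $p$.
By Proposition~\ref{pro:local}, the matrix $A_p+3I$ is positive semidefinite.
For the vector $f := |T|\one_{\{p'\}}-3\cdot\one_T$, we obtain
\[
	0 \leqslant f^\top(A_p+3I)f \leqslant 3|T|^2-6|T|^2+9(159+3)|T|.
\]
This gives (i).

For (ii), suppose that $y$, $z$, and $z'$ are distinct and pairwise non-adjacent in $G(pp')$, with $d(z) \geqslant d(z') =: s \geqslant 160$.
Their closed neighbourhoods in $G(pp')$ pairwise share at most $7$ vertices, so
\[
	d(y)+d(z)+s \leqslant \lambda+18.
\]
In particular, $s \leqslant 3.25m+11$.
By Lemma~\ref{lem:degrees}, we also have $d(z)+2s \geqslant \lambda+5-480m/(s-7)$.
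Eliminating $d(z)$ and using $d(y) \geqslant 3.5m$, we obtain
\[
	(s-7)(3.5m-s-13) \leqslant 480m.
\]
The left-hand side is concave in $s$.
It equals $535.5m-26469$ at $s=160$, and it equals $(3.25m+4)(0.25m-24)$ at $s=3.25m+11$.
Both values exceed $480m$ because $m \geqslant 1023$, a contradiction.
\end{proof}

Call a maximal clique of $\Gamma$ \textbf{large} if it has at least $3.5m$ vertices.

\begin{lemma}\label{lem:large}
No edge lies in three large cliques, and two distinct large cliques share at most three vertices.
\end{lemma}
\begin{proof}
The first statement follows from Proposition~\ref{pro:max}(ii), since $10.5m > \lambda+29$.

Suppose that distinct large cliques $K$ and $K'$ share four vertices.
Let $p$ be one of these, and let $S$ consist of the other three.
Choose sets $T \subseteq K \setminus K'$ and $T' \subseteq K' \setminus K$, each of size $100$.
By Proposition~\ref{pro:max}(i), each vertex of $T$ has at most $9-4=5$ neighbours in $T'$.
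With $A_p$ as before and $f := \one_S - \frac{3}{100}(\one_T+\one_{T'})$, we have
\[
	f^\top(A_p+3I)f \leqslant 15 - 36 + 2\cdot\frac{9 \cdot 102}{100} + 2\cdot\frac{9 \cdot 5}{100} < 0.
\]
This contradicts Proposition~\ref{pro:local}.
\end{proof}

We can now bring in the clique adjacency polynomial.

\begin{theorem}\label{thm:gap}
The graph $\Gamma$ has no maximal clique of size $c$ with $3.5m+3 \leqslant c \leqslant 5m+7$.
\end{theorem}
\begin{proof}
Suppose that $K$ is such a clique, and let $p,p' \in K$ be distinct.
Consider two vertices outside $K$ that are heavy for $pp'$.
Each has at most nine neighbours in $K$, so some $y \in K \setminus \{p,p'\}$ is adjacent to neither.
Since $d(y) \geqslant c-3 \geqslant 3.5m$, the two vertices are adjacent by Lemma~\ref{lem:heavy}(ii).
By Lemma~\ref{lem:heavy}(i), at least $\lambda-(c-2)-486 \geqslant 5m-488$ vertices outside $K$ are heavy for $pp'$.
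Together with $p$ and $p'$, they therefore lie in a large clique $K(pp') \neq K$.

We claim that no vertex $z \notin K$ has four neighbours $p_1,\dots,p_4 \in K$ such that $z$ is heavy for all six edges $p_ip_j$.
Suppose otherwise.
The cliques $K(p_1p_2)$, $K(p_1p_3)$, and $K(p_1p_4)$ all contain the edge $zp_1$, so two of them coincide by Lemma~\ref{lem:large}.
After relabelling, a large clique $K'$ contains $z$, $p_1$, $p_2$, and $p_3$.
By Lemma~\ref{lem:large} again, $p_4 \notin K'$.
The same argument at the edge $zp_4$ gives a large clique $K''$ containing $z$, $p_4$, and two of $p_1,p_2,p_3$.
These two vertices form an edge lying in the three distinct large cliques $K$, $K'$, and $K''$.
This contradiction proves the claim.

Let $z \notin K$ and write $\nu := \nu_K(z)$.
By the claim and Tur\'an's theorem, $z$ is heavy for at most $\nu^2/3$ of the $\binom{\nu}{2}$ edges spanned by its neighbours in $K$.
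So $z$ is light for at least $\nu(\nu-3)/6$ of them.
Summing over $z$ and using Lemma~\ref{lem:CAP} and Lemma~\ref{lem:heavy}(i), we obtain
\[
	c(c-1-2m)(8m+7-c) = R_\Gamma(1,c) \leqslant 6 \cdot 486 \binom{c}{2} = 1458\,c(c-1).
\]
On the other hand, the concave function $(t-2m)(8m+6-t)-1.8mt$ of $t$ is positive at $t=3.5m$ and at $t=5m+6$.
Hence it is positive at $t=c-1$, which means that $R_\Gamma(1,c) > 1.8m\,c(c-1)$.
It follows that $m < 810$, contradicting $m \geqslant 1023$.
\end{proof}

\begin{corollary}\label{cor:binary}
If $(q,n)=(2,2D+2)$ and $D \geqslant 10$, then every edge of $\Gamma$ lies in a line.
\end{corollary}
\begin{proof}
Let $pp'$ be an edge.
By Theorem~\ref{thm:gap}, it is enough to find a clique through $pp'$ with at least $3.5m+3$ vertices.
We have $\rho = 10m-5-8b_1/\lambda > 3.6m-5 > 3.5m$.
So the first alternative of Lemma~\ref{lem:edge} provides such a clique.
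In the second alternative, some vertex $y$ has $3.5m \leqslant d(y) \leqslant 5m+4$.
By Lemma~\ref{lem:heavy}, the heavy non-neighbours of $y$ then form a clique of $G(pp')$ with at least
\[
	\lambda-1-(5m+4)-486 = 5m-488 > 3.5m+1
\]
vertices, and we add $p$ and $p'$ to it.
\end{proof}

\section{How sharp are the results?}
\label{sec:sharp}

The hypothesis $n \geqslant 2D+2$ cannot be weakened to $n \geqslant 2D+1$.
For every $q$ and every $D \geqslant 3$, the twisted Grassmann graph of \cite{DK} is a pseudo-$J_q(2D+1,D)$ that is not a Grassmann graph.
Table~\ref{tab:status} shows the resulting picture for $n \geqslant 2D+1$.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{l|c|l}
	Case & Unique & Source \\
	\hline
	$n=2D+1$ & no & \cite{DK} \\
	$n=2D+2$, $q=2$, $3 \leqslant D \leqslant 9$ & ? & \\
	$n=2D+2$, $q=2$, $D \geqslant 10$ & yes & Theorem~\ref{thm:binary} \\
	$n=2D+2$, $q=3$ & yes & Theorem~\ref{thm:general} \\
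	$n=2D+3$, $q=2$ & yes & \cite{KLG} \\
	all other cases & yes & \cite{Metsch}
\end{tabular}
\end{center}
\caption{Uniqueness of $J_q(n,D)$ for $D \geqslant 3$ and $n \geqslant 2D+1$.}
\label{tab:status}
\end{table}

The hypothesis $D \geqslant 10$ enters only through the numerical estimates in the binary case, and we expect it to be unnecessary.
Theorem~\ref{thm:lines} holds for all $D \geqslant 3$, so the seven remaining graphs come down to one question.
For $3 \leqslant D \leqslant 9$, does every edge of a pseudo-$J_2(2D+2,D)$ lie in a clique with at least $5\cdot 2^D+3$ vertices?

\appendix
\section{Verification of the parameter inequality}
\label{sec:app}

Here we check the inequality $\lambda(\lambda-3\mu+6) > 2b_1(\mu-1)$ used in Corollary~\ref{cor:general}.
Write $n=2D+j$, so that either $q \geqslant 3$ and $j \geqslant 2$, or $q=2$ and $j \geqslant 3$.
Put
\[
	t := q^j, \qquad u := q(m-1) = q^2[D-1], \qquad w := \beta-q = tu+q^2[j].
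\]
Then $u \geqslant q^2(q+1) \geqslant 12$ and $w \leqslant 2tu$.
By Proposition~\ref{pro:par},
\[
	\lambda = u+w+q-1, \qquad 2b_1(\mu-1) = 2(q+2)uw \leqslant (t+1)uw.
\]
Next, $q^2[j] \geqslant 3q^2+5q-6$.
For $q=2$ the left-hand side is at least $28$ and the right-hand side is $16$.
For $q \geqslant 3$ the difference is at least $(q-1)(q-3)(q+2)$.
Hence
\[
	\lambda-3\mu+6 = u+w-3q^2-5q+2 \geqslant (t+1)u-4.
\]
Combining these estimates gives
\begin{align*}
	\lambda(\lambda-3\mu+6)-2b_1(\mu-1) &> (u+w)\left((t+1)u-4\right)-(t+1)uw \\
	&= (t+1)u^2-4(u+w) \\
	&\geqslant 12(t+1)u-4(2t+1)u > 0.
\end{align*}

\begin{thebibliography}{99}

\bibitem{BL}
R. C. Bose and R. Laskar, \emph{A characterization of tetrahedral graphs}, J. Combin. Theory \textbf{3} (1967), 366--385.

\bibitem{BCN}
A. E. Brouwer, A. M. Cohen, and A. Neumaier, \emph{Distance-Regular Graphs}, Springer, 1989.

\bibitem{DK}
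E. R. van Dam and J. H. Koolen, \emph{A new family of distance-regular graphs with unbounded diameter}, Invent. Math. \textbf{162} (2005), 189--193.

\bibitem{DKT}
E. R. van Dam, J. H. Koolen, and H. Tanaka, \emph{Distance-regular graphs}, Electron. J. Combin. (2016), Dynamic Survey DS22.

\bibitem{GK}
A. L. Gavrilyuk and J. H. Koolen, \emph{A characterization of the Grassmann graphs}, arXiv:1806.02652.

\bibitem{GKP}
G. R. W. Greaves, J. H. Koolen, and J. Park, \emph{Augmenting the Delsarte bound: a forbidden interval for the order of maximal cliques in strongly regular graphs}, European J. Combin. \textbf{97} (2021).

\bibitem{GS}
G. R. W. Greaves and L. H. Soicher, \emph{On the clique number of a strongly regular graph}, Electron. J. Combin. \textbf{25} (2018).

\bibitem{GKMP}
I. Guo, J. H. Koolen, G. Markowsky, and J. Park, \emph{On the nonexistence of pseudo-generalized quadrangles}, arXiv:1909.07609.

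\bibitem{KLG}
J. H. Koolen, C. Lv, and A. L. Gavrilyuk, \emph{A characterization of the Grassmann graphs: one of the outstanding cases}, preprint.

\bibitem{KLMP}
J. H. Koolen, C. Lv, G. Markowsky, and J. Park, \emph{An improved bound for strongly regular graphs with smallest eigenvalue $-m$}, arXiv:2506.04964.

\bibitem{Metsch}
K. Metsch, \emph{A characterization of Grassmann graphs}, European J. Combin. \textbf{16} (1995), 639--644.

\bibitem{RS}
D. K. Ray-Chaudhuri and A. P. Sprague, \emph{Characterization of projective incidence structures}, Geom. Dedicata \textbf{5} (1976), 361--376.

\bibitem{Soi}
L. H. Soicher, \emph{On cliques in edge-regular graphs}, J. Algebra \textbf{421} (2015), 260--267.

\bibitem{Ter}
P. Terwilliger, \emph{A new inequality for distance-regular graphs}, Discrete Math. \textbf{137} (1995), 319--332.

\end{thebibliography}

\end{document}
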